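# Generic Convergence to Bistable Traveling Waves for Cooperative Parabolic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Hirsch's generic convergence theorem to cooperative reaction-diffusion-advection systems on the line and in cylinders, with arbitrary bounded initial data. No gradient structure is assumed, and the stable equilibria need not be ordered. On average over any strictly ordered segment of data, the solution seen along a given Lipschitz path is at most times close to a stable equilibrium or to a monotone bistable traveling wave. In the same sense, at every large time the stable equilibria fill all but a vanishing fraction of space. For almost every datum in the segment, every late interface lies within logarithmic distance of a bistable wave.

## 1 Introduction

The subject of this paper is the large-time behavior of the monotone semiflow generated by a cooperative system
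$$
\begin{cases}
u_t=Au_{xx}+B\Delta_yu+E(y)u_x+f(y,u),& t>0,\ x\in\mathbb R,\ y\in\Omega,\\
\partial_\nu u=0,& y\in\partial\Omega .
\end{cases}\tag{1.1}
$$
Here $u\in\mathbb R^n$, and $\Omega$ is a bounded domain or a single point. In the latter case the system is posed on the line. Fang and Zhao [8] developed a general existence theory for traveling waves joining two stable equilibria of a monotone semiflow, with (1.1) among their main examples. Such waves are expected to describe typical solutions: space should split into regions occupied by stable equilibria, and the boundaries between these regions should move as traveling waves. We prove a form of this statement with no condition on the shape of the initial data or on their behavior at infinity.

We first recall what is known for the scalar equation
$$
u_t=u_{xx}+f(u),\qquad x\in\mathbb R. \tag{1.2}
$$
For bistable $f$, Fife and McLeod [9] proved that front-like solutions converge to the traveling wave. For general $f$ they approach propagating terraces [5, 20], and data with limits at $\pm\infty$ were studied by Pauthier and Poláčik [17]. General bounded solutions are more complicated, because fronts may collide at arbitrarily late times [6, 19]. Nevertheless, Gallay and Slijepčević [11] showed that every bounded solution is locally close to the set of steady states at most times; see [23] for an ergodic theory of more general scalar equations. The theorem in [11] also holds for gradient systems. For these, Risler [21] described all solutions with stable ends, under generic conditions on the potential.

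The results for general data rely on an energy or on the zero number. Neither is available for (1.1), even when $n=1$, if there is a shear flow $E(y)$. The comparison principle gives uniqueness and stability of bistable waves and convergence for special classes of data, such as front-like ones [3, 4, 16, 22, 26]. It cannot give a description of all solutions, since Smale's construction [24] embeds arbitrary dynamics in a cooperative system $u'=f(u)$.

On bounded domains this obstacle is overcome by Hirsch's theorem [12]: a generic orbit of a strongly monotone semiflow approaches the set of equilibria. See [18, 25] for convergence to a single equilibrium and [7] for a measure-theoretic version. This theory needs a topology in which orbits are precompact and the order is strongly preserved. On the line, the uniform topology lacks the first property and the compact open topology lacks the second. To our knowledge, no generic convergence theorem was known for non-gradient systems (1.1) with general bounded data.

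Let $\mathcal S$ be the set of stable $x$-independent equilibria, and $\mathcal W$ the set of profiles of monotone traveling waves joining two of them. Let $d$ be a metric of local convergence, and let $u^\lambda$ be the solution with initial value $\phi+\lambda\psi$, where $\inf\psi>0$. Assuming irreducibility and that no equilibrium has principal eigenvalue zero, we prove in Theorem 4.1 that for every Lipschitz path $X$,
$$
\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_0^1 d\big(u^\lambda(t,X(t)+\cdot),\,\mathcal S\cup\mathcal W\big)\,d\lambda\,dt=0,
$$
and that for intervals $I\subset\mathbb R$,
$$
\lim_{t,\,|I|\to\infty}\frac1{|I|}\int_I\int_0^1 d\big(u^\lambda(t,x+\cdot),\,\mathcal S\big)\,d\lambda\,dx=0 .
$$
Both limits are uniform in $\phi$. Thus pulses, spatial patterns, wave trains, oscillations and space-time chaos are all negligible, in every moving frame. Theorem 5.1 is a companion result with no averaging in time or space. For almost every $\lambda$, if $t$ is large, $|x|$ is at most polynomial in $t$, and $u^\lambda$ is not close to a stable equilibrium near $(t,x)$, then a bistable wave is present within distance $O(\log t)$.

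The proofs use the derivative $V>0$ of the solution with respect to a constant added to its initial value. Its integral over $\lambda$ is bounded, which is a quantitative form of the idea behind [12, 18]. We then show that $u_x/V$ and $u_t/V$ are constant on typical limit solutions. The use of such quotients is familiar from [1], and the link between stability and symmetry from [16]. The difficulty is to prove a Liouville theorem without self-adjointness.

We show that the regions of the $(t,x)$-plane where a quotient is nearly maximal cannot cross those where it is smaller. We assign a size to each such region so that the total size decreases in time. This quantity replaces the zero number. The use of planarity goes back to Matano's treatment of scalar equations [15], and was also suggested by the zero-one law of Zerner and Merkl [27]. The size is built from the supersolutions of [9].

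Section 2 contains the assumptions, and section 3 the estimates on $V$. The generic convergence theorem is proved in section 4, and the theorem on interfaces in section 5. Section 6 gives three applications. Standard facts on linear cooperative systems are collected in the appendix.

## 2 Notations and assumptions

Let $\Omega\subset\mathbb R^m$ be a smooth bounded domain, or a point if $m=0$. The matrices $A,B$ are constant, diagonal and positive definite, $E(y)$ is diagonal, and $E,f$ are smooth. Write $\mathcal A=A\partial_x^2+B\Delta_y+E(y)\partial_x$.

Put $\Sigma=\bar\Omega\times\{1,\dots,n\}$. We regard an $\mathbb R^n$-valued function of $y$ as a real function of $\sigma=(y,i)\in\Sigma$. Products, quotients and inequalities are pointwise on $\Sigma$. For a function $v(t,x,\sigma)$ we set
$$
\underline v(t,x)=\min_{\sigma\in\Sigma}v(t,x,\sigma),\qquad \nabla v=(v_t,v_x).
$$
All solutions, subsolutions and supersolutions satisfy the Neumann condition.

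An *equilibrium* is a solution $p$ of (1.1) independent of $t$ and $x$. We denote by $\mu(p)$ the principal Neumann eigenvalue of $B\Delta_y+f_u(y,p(y))$. The following hypotheses are in force throughout.

- **(A1)** (*Invariant box*) There is $\beta\in\mathbb R^n$ with positive entries such that $f(y,0)\ge0\ge f(y,\beta)$.
- **(A2)** (*Cooperativity*) On $\bar\Omega\times[0,\beta]$, each $\partial f_i/\partial u_j$ with $i\ne j$ is either everywhere positive or identically zero, and $f_u$ is irreducible.
- **(A3)** (*Nondegeneracy*) $\mu(p)\neq0$ for every equilibrium $p$ with values in $[0,\beta]$.

We consider only solutions of (1.1) with values in $[0,\beta]$. They form a monotone semiflow on $\mathcal C_\beta=\{\phi\in C(\mathbb R\times\Sigma):0\le\phi\le\beta\}$, which we equip with the metric
$$
d(\phi,\psi)=\int_{\mathbb R}\int_\Sigma|\phi-\psi|\,e^{-|x|}\,d\sigma\,dx .
$$
For $t\ge1$, each derivative of $u$ is bounded independently of the solution. Hence, for the functions $u(t,x+\cdot)$ with $t\ge1$, convergence in $d$ is equivalent to locally uniform convergence with all derivatives.

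Let $\mathcal S$ and $\mathcal U$ be the sets of equilibria with $\mu<0$ and $\mu>0$, respectively. Both are compact by (A3). The set $\mathcal S$ is nonempty [12], and it is finite because its points are isolated.

**Definition 2.1.** A *bistable wave* with speed $c$ is a solution $\varphi(x-ct,\sigma)$ such that $\varphi_x\ge0$ everywhere or $\varphi_x\le0$ everywhere, and $\varphi(\pm\infty,\cdot)$ are two distinct elements of $\mathcal S$. The set of all such profiles $\varphi$ is $\mathcal W_c$, and $\mathcal W=\bigcup_c\mathcal W_c$.

Far translates of a profile are close to $\mathcal S$. To exclude them when necessary, let $2r_0$ be the least distance between distinct points of $\mathcal S$, and put
$$
\mathcal W^*=\{\varphi\in\mathcal W:\ d(\varphi,\mathcal S)\ge r_0\}.
$$
By connectedness, each profile has a translate in $\mathcal W^*$. If $\mathcal S$ is a singleton, both sets are empty.

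**Definition 2.2.** For $\delta>0$, a *$\delta$-segment* is a family of solutions $u^\lambda$, $0\le\lambda\le1$, with $u^\lambda(0)=\phi+\lambda\psi\in\mathcal C_\beta$ and $\psi\ge\delta$.

Every $\phi\in\mathcal C_\beta$ is uniformly close to such segments, for instance to $(1-\eta)\phi+\lambda\eta\beta$ with $\eta$ small.

Given a solution $u$, let
$$
L=\partial_t-\mathcal A-f_u(y,u),
$$
and let $\Phi(t,s)$ be the solution operator of $Lv=0$ on bounded functions. We write $L_p,\Phi_p$ when $u$ is an equilibrium $p$. Fix $M$, independent of $u$, such that $e^{Mt}$ and $e^{Mt\pm x}$ are supersolutions and $e^{-Mt}$ is a subsolution. Then
$$
e^{-M(t-s)}\le\Phi(t,s)1\le e^{M(t-s)},\qquad
\big[\Phi(t,s)1_{\{|\cdot-x|\ge R\}}\big](x)\le2e^{M(t-s)-R}. \tag{2.1}
$$
For fixed $t>0$ and bounded $\psi$, both $u(t)$ and $\Phi(t,0)\psi$ depend continuously, in the locally uniform sense, on $u(0)\in(\mathcal C_\beta,d)$.

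## 3 Sensitivity of solutions

The *sensitivity* of a solution $u$ is $V(t)=\Phi(t,0)1$. All constants in this section are independent of $u$.

**Lemma 3.1.** *There is $C_0$ such that*
$$
|\nabla u|\le C_0V\qquad\text{for }t\ge1. \tag{3.1}
$$
*The sensitivities $V^\lambda$ of a $\delta$-segment satisfy, at every point,*
$$
\int_0^1V^\lambda(t,x,\sigma)\,d\lambda\le|\beta|/\delta. \tag{3.2}
$$

*Proof.* The functions $u_t$ and $u_x$ solve $Lv=0$ and are bounded at $t=1$, while $V(1)\ge e^{-M}$. This gives (3.1). Next, $\partial_\lambda u^\lambda(t)=\Phi(t,0)\psi\ge\delta V^\lambda(t)$, and $u^1-u^0\le\beta$. This gives (3.2). ∎

The next lemma says that the sensitivity can be small only near a stable equilibrium.

**Lemma 3.2.** *For all $\varepsilon,R>0$ there is $\gamma\in(0,e^{-MR})$ such that*
$$
\underline V(t,x)<\gamma\ \Longrightarrow\ |u-p|\le\varepsilon\ \text{ on }[t-R,t+R]\times[x-R,x+R]\times\Sigma\ \text{ for some }p\in\mathcal S. \tag{3.3}
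$$

*Proof.* Consider solutions $u_k$ and points with $\underline V_k(t_k,x_k)\to0$. By (2.1), $t_k\to\infty$. By the Harnack inequality (Proposition 7.3), $V_k(t_k+\cdot,x_k+\cdot)\to0$ locally uniformly in $\{t\le-1/2\}$. By (3.1) and forward uniqueness, a subsequence of $u_k(t_k+\cdot,x_k+\cdot)$ converges locally uniformly on $\mathbb R^2\times\Sigma$ to an equilibrium $p$. It remains to exclude $p\in\mathcal U$.

Fix $0<r<d(\mathcal S,\mathcal U)$, and call $(t,x)$ *unstable* if $d(u(t,x+\cdot),\mathcal U)<r$. We claim that there is $\gamma_0>0$ such that every unstable point with $\underline V<\gamma_0$ is preceded in time by an unstable point where $\underline V$ is at most half as large.

If not, there is a sequence of counterexamples as above, and its limit $p$ lies in $\mathcal U$. Since $\mu(p)>0$, there are $\tau,R'$ such that $\Phi_p(\tau,0)1_{[-R',R']}>2$ on $\{0\}\times\Sigma$. For large $k$ it follows that
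$$
\underline V_k(t_k,x_k)\ge2\min_{|x-x_k|\le R'}\underline V_k(t_k-\tau,x).
$$
All the points on the right are unstable for large $k$. This contradiction proves the claim.

Starting from an unstable point $(t,x)$ with $\underline V<\gamma_0$ and iterating the claim, we would find points in $[0,t]\times\mathbb R$ where $\underline V$ is arbitrarily small. This contradicts (2.1). So $\underline V\ge\gamma_0$ at all unstable points, and $p\notin\mathcal U$. ∎

We now adapt the supersolutions of Fife and McLeod to an arbitrary solution.

**Lemma 3.3.** *There are constants $\omega,\Lambda,C>0$ and a function $g=g[u]$ such that, for $t\ge1$,*
$$
1\le g\le C,\qquad Lg\ge\omega(g-\Lambda V). \tag{3.4}
$$
*Consequently, if $t\ge s\ge1$, $a,b\ge0$, and $\psi\le aV(s)+bg(s)$ is bounded, then*
$$
\Phi(t,s)\psi\le\big[a+\Lambda b(1-e^{-\omega(t-s)})\big]V(t)+be^{-\omega(t-s)}g(t). \tag{3.5}
$$

*Proof.* For $p\in\mathcal S$ let $g_p\ge1$ be a principal eigenfunction, and let $2\omega=\min_{\mathcal S}|\mu|$. Then $Lg_p\ge\omega g_p$ wherever $u$ is close enough to $p$. Define
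$$
g(t,x,\cdot)=1+\sum_{p\in\mathcal S}\chi\big(\|u(t,x,\cdot)-p\|^2_{L^2(\Sigma)}\big)\,(g_p-1).
$$
Here $0\le\chi\le1$ is smooth, equals $1$ near $0$, and has support so small that at most one term of the sum is nonzero.

By Lemma 3.2 there is $\gamma>0$ such that, if $V(t,x,\sigma)<\gamma$, then $g=g_p$ near $(t,x)$ for some $p$, and $Lg\ge\omega g$ there. Where $V\ge\gamma$, (3.4) holds for large $\Lambda$ because $Lg-\omega g$ is bounded. Finally, (3.4) shows that the right side of (3.5) is a nonnegative supersolution. ∎

The Harnack inequality bounds earlier values by later ones. We also need a bound in the opposite direction, and this uses the nonlinear equation.

**Lemma 3.4.** *For each $\ell>0$ there is $C_\ell$ such that*
$$
|\nabla u(t+1,x,\sigma)|\le C_\ell\,\underline V(t,x')\qquad\text{for }t\ge2,\ |x-x'|\le\ell,\ \sigma\in\Sigma. \tag{3.6}
$$

*Proof.* Let $\hat u(t)=u(t+2)$, and let $\hat w$ be $\hat u_t$ or $\hat u_x$. By the Harnack inequality it suffices to prove $|\hat w|\le CV$ for $t\ge1$.

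For $p\in\mathcal S$ and a small $\varepsilon>0$, put
$$
O_p=\{(t,x):\ t>1,\ \max_\Sigma(|u-p|+|\hat u-p|)<\varepsilon\}.
$$
Let $v^1=u-p$, $v^2=\hat u-p$ and $v^3=\hat w$. Write $j\sim i$ if $j=i$ or $\partial f_i/\partial u_j>0$, and set
$$
q_i=\sum_{k=1}^3\sum_{j\sim i}(v^k_j)^2 .
$$
By (A2), $f_i$ depends only on $y$ and on the $u_j$ with $j\sim i$. Taylor's formula therefore gives, in $O_p$,
$$
|(L_pv^k)_i|\le C\varepsilon\sqrt{q_i},\qquad
|(L\hat w)_i|=\big|\big([f_u(y,\hat u)-f_u(y,u)]\hat w\big)_i\big|\le Cq_i .
$$
For any $v$, with $r=v/g_p$, a direct computation gives
$$
\begin{aligned}
\big(L_p(v^2/g_p)\big)_i={}&2r_i(L_pv)_i+\mu(p)\,g_{p,i}\,r_i^2-2g_{p,i}\big(A_{ii}|\partial_xr_i|^2+B_{ii}|\nabla_yr_i|^2\big)\\
&-\sum_{j\ne i}\frac{\partial f_i}{\partial u_j}(y,p)\,g_{p,j}\,(r_j-r_i)^2 .
\end{aligned}
$$
Since $\mu(p)<0$, the second and fourth terms together are at most $-2c_1\sum_{j\sim i}v_j^2$ for some $c_1>0$.

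Let $Z=\sum_k(v^k)^2/g_p$. As $|((L-L_p)Z)_i|\le C\varepsilon q_i$, we obtain $(LZ)_i\le-c_1q_i$ in $O_p$ when $\varepsilon$ is small. For a large constant $K$, the bounded functions $\pm\hat w+KZ$ are therefore subsolutions in $O_p$.

We may assume that $\varepsilon$ is small compared with the distances between points of $\mathcal S$. By Lemma 3.2 and (2.1), $V$ then has a positive lower bound on each $\partial O_p$ and outside $\bigcup_pO_p$. Proposition 7.1 gives $|\hat w|\le|\hat w|+KZ\le CV$ in each $O_p$. Outside these sets the estimate follows from the boundedness of $\hat w$. ∎

## 4 Generic convergence

### 4.1 Limit solutions

Properties (3.1), (3.3), (3.4) and (3.6) are preserved under translation and under locally uniform limits of pairs $(u,V)$. The constants in them are fixed from now on.

**Definition 4.1.** A pair $(U,V)$ is *admissible* if:

- $U$ solves (1.1) for all $t\in\mathbb R$;
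- $V\ge0$ solves the linearization at $U$ for all $t\in\mathbb R$, and grows at most polynomially in $(t,x)$;
- (3.1), (3.3), (3.4) and (3.6) hold for all $t\in\mathbb R$.

Inequality (3.5) then holds for all $t\ge s$. If $V$ vanishes at some point, then $U\in\mathcal S$ by (3.3).

**Lemma 4.1.** *Let $U\notin\mathcal S$ be an entire solution. Suppose that for $t\le t_0$ there is a nonnegative solution $V$ of the linearization at $U$ satisfying (3.1), (3.3) and (3.4). Then there are $t_k\le t_0$ and $x_k\in\mathbb R$ such that $U(t_k,x_k+\cdot)$ converges to an element of $\mathcal W^*$.*

*Proof.* We work in $\{t\le t_0\}$, where $V>0$. Suppose $\nabla U\equiv0$ there. Then $U\in\mathcal U$, so $V\ge\gamma>0$ by (3.3). Hence $V(t_0)\ge\gamma\Phi(t_0,s)1\to\infty$ as $s\to-\infty$, which is absurd. Thus
$$
\kappa:=\sup|\nabla U|/V\in(0,C_0].
$$

This supremum is approached within the set $\{V\ge1/(2\Lambda)\}$. Otherwise $|\nabla U|\le(\kappa-\eta)V$ on that set for some $\eta\in(0,\kappa)$, and so
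$$
|\nabla U|\le(\kappa-\eta)V+\frac{\eta}{2\Lambda}\,g\quad\text{everywhere}.
$$
Applying (3.5) to each directional derivative of $U$ and letting $s\to-\infty$ gives $|\nabla U|\le(\kappa-\eta/2)V$, a contradiction.

Choose points $(t_k,x_k,\sigma_k)$ at which $V\ge1/(2\Lambda)$ and $|\nabla U|/V\to\kappa$. The values of $V$ at these points are bounded. Let $\mathbf e_k$ be the unit vector in the direction of $\nabla U$ there. The nonnegative solutions $\kappa V-\mathbf e_k\cdot\nabla U$ take values tending to zero at these points.

Translate $(t_k,x_k)$ to the origin and pass to a subsequence. By the Harnack inequality we obtain an entire solution $\tilde U$ with $\nabla\tilde U\not\equiv0$, a limit $\tilde V$ on $\{t<-1/2\}$, and a unit vector $\mathbf e$, such that
$$
\mathbf e\cdot\nabla\tilde U=\kappa\tilde V\ge|\nabla\tilde U|\qquad\text{for }t<-1/2 .
$$
Hence $\nabla\tilde U=\kappa\tilde V\mathbf e$ there. By uniqueness and comparison for the linearized system, $\tilde U(t,x)=\Psi(\mathbf e\cdot(t,x))$ for all $(t,x)$, with $\Psi$ nondecreasing and nonconstant. As $\Psi$ and its derivatives are bounded, $\Psi'(\pm\infty)=0$.

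If $\mathbf e=(\pm1,0)$, then $\tilde V\to0$ uniformly as $t\to-\infty$. By (3.4), $e^{-\omega t/2}g[\tilde U]$ is then a supersolution for very negative $t$. Comparison with it shows that the bounded solution $\tilde U_t$ vanishes, a contradiction.

So $\tilde U$ is a monotone traveling wave, and $\tilde V(-1,x)\to0$ as $x\to\pm\infty$. By (3.3) its limits belong to $\mathcal S$. Thus $\tilde U(0,\cdot)\in\mathcal W$, and adding a constant to all the $x_k$ puts it in $\mathcal W^*$. ∎

### 4.2 A substitute for the zero number

Let $(U,V)$ be admissible with $V>0$. Let $w$ be one of $\pm U_x,\pm U_t$, and let $0<\theta_1<\theta$. Consider the open subsets of the plane
$$
H=\Big\{(t,x):\max_\Sigma\frac wV(t,x)>\theta\Big\},\qquad
G=\Big\{(t,x):\min_\Sigma\frac wV(t-1,x)<\theta_1\Big\}.
$$
Note the time lag in the definition of $G$. In this subsection we assume that these sets are separated:
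$$
(t,x)\in H,\quad|x'-x|\le2\quad\Longrightarrow\quad(t,x')\notin G. \tag{4.1}
$$
Fix $0<\varepsilon\le\theta/(4\Lambda)$ and $\ell\ge1$. Call a point $(t,x)$ *marked* if:

- (a) $\max_\Sigma(w-\theta V)(t,x)>\varepsilon$;
- (b) $(t-1,x_0)\in G$ for some $x_0$ with $|x_0-x|<\ell$;
- (c) whenever $|x'-x|>\ell$ and $\max_\Sigma|w(t,x')|>\varepsilon$, the open segment from $(t,x)$ to $(t,x')$ meets $G$.

**Lemma 4.2.** *Assume (4.1). The largest number of marked points in $[-N,N]^2$ with integer times and mutual distances at least $1$ is $o(N)$ as $N\to\infty$.*

*Proof.* Let $O=H+\{0\}\times(-1,1)$. This set is open and disjoint from $G$. A *$t$-component* is a connected component of $O\cap\big((-\infty,t]\times\mathbb R\big)$. We proceed in four steps.

*Step 1. If $(t,x_1)$ and $(t,x_2)$ lie in the same $t$-component, the segment between them does not meet $G$.*

Every component of $G\cap\big((-\infty,t]\times\mathbb R\big)$ is unbounded. Indeed, on a bounded component shifted back by one time unit, Proposition 7.1 would give $\theta_1V-w\le0$, contrary to the definition of $G$. On the other hand, an arc in the half-plane joining $(t,x_1)$ to $(t,x_2)$ separates from infinity, within the half-plane, every point of the segment that is not on the arc. Taking this arc in $O$ proves the assertion.

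*Step 2. Construction of a nonincreasing quantity.*

Let $N$ be an integer and $R=(4M+2)N$. For $t\ge-3N$ define
$$
\zeta=\|w\|_\infty e^{M(t+3N)}\big(e^{x-R}+e^{-x-R}\big),\qquad z=(w-\theta V-\zeta)^+ .
$$
The function $\zeta$ is a supersolution, and $\zeta\le2\|w\|_\infty e^{-N}$ on $[-N,N]^2$. The function $z$ vanishes outside $H$ and for $|x|\ge R$.

For a $t$-component $D$, let $z_D=z1_D$. This function is continuous up to time $t$. Apply Proposition 7.1 to $w-\theta V-\zeta-\Phi(\cdot,t-1)z_D(t-1)$ on the part of $D$ after time $t-1$. This gives
$$
z_D(t)\le\Phi(t,t-1)z_D(t-1). \tag{4.2}
$$
For $\psi\ge0$ define
$$
\|\psi\|_t=\inf\{a+2\Lambda b:\ a,b\ge0,\ \psi\le aV(t)+bg(t)\},
$$
and for integers $t\ge-3N$ put
$$
F(t)=\sum_{t\text{-components }D}\|z_D(t)\|_t .
$$
Each term is at most $C_0$ by (3.1). If a term is nonzero, the slice of $D$ at time $t$ contains an interval of length $2$ centered in $[-R,R]$. Hence there are at most $R+1$ nonzero terms, and $F(t)\le C_0(R+1)$.

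By (4.2) and (3.5), $\|z_D(t)\|_t\le\|z_D(t-1)\|_{t-1}$. Each $(t-1)$-component lies in exactly one $t$-component, and $\|\cdot\|_{t-1}$ is subadditive. Therefore $F$ is nonincreasing.

*Step 3. Strict decrease.*

For $k\ge1$, call a $t$-component $D$ *$k$-exposed* if the following holds: whenever $(t,x)\in D$, $|x|\le R$ and $\max_\Sigma|w(t,x)|>\varepsilon$, the set
$$
\{x'\in[x-k,x+k]:\ (t-1,x')\notin D\}
$$
has measure at least $1$. We claim that there is $\eta_k>0$, independent of $N$ and $t$, such that
$$
F(t)\le F(t-1)-\eta_k\sum_{k\text{-exposed }D}\|z_D(t)\|_t . \tag{4.3}
$$

Let $D$ be $k$-exposed, and suppose $z_D(t-1)\le aV(t-1)+bg(t-1)$. Put
$$
I=\{x':|x'|\le R+k,\ (t-1,x')\notin D\},\qquad \rho=e^{-\omega}.
$$
Since $z_D(t-1)$ vanishes on $I$, the same upper bound holds for $z_D(t-1)+aV(t-1)1_I$. By (4.2) and (3.5),
$$
z_D(t)\le[a+\Lambda b(1-\rho)]V(t)+\rho b\,g(t)-a\,\Phi(t,t-1)[V(t-1)1_I].
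$$

Consider a point $(t,x,\sigma)$ with $z_D>0$. There $\theta V<w$ and $|x|\le R$. If $\max_\Sigma|w(t,x)|>\varepsilon$, then Proposition 7.2 and (3.6) give
$$
\Phi(t,t-1)[V(t-1)1_I](x,\sigma)\ge c_2\min_{|x'-x|\le k}\underline V(t-1,x')\ge c_3\,w(t,x,\sigma)\ge\eta V(t,x,\sigma).
$$
Here $c_2,c_3>0$ depend only on $k$, and $\eta=\min\{1,c_3\theta\}$. If instead $\max_\Sigma|w(t,x)|\le\varepsilon$, then $V(t,x,\sigma)<\varepsilon/\theta\le g/(4\Lambda)$. In both cases, and trivially where $z_D=0$,
$$
z_D(t)\le\big[(1-\eta)a+\Lambda b(1-\rho)\big]V(t)+\Big(\rho b+\frac{\eta a}{4\Lambda}\Big)g(t).
$$
It follows that
$$
\|z_D(t)\|_t\le\Big(1-\frac\eta2\Big)a+\frac{1+\rho}2\cdot2\Lambda b .
$$
With $\eta_k=\frac12\min\{\eta,1-\rho\}$, we get $\|z_D(t)\|_t\le(1-\eta_k)\|z_D(t-1)\|_{t-1}$. Together with Step 2 this proves (4.3).

*Step 4. Counting.*

If $D$ is not $k$-exposed, its slice at time $t-1$ has measure greater than $2k-1\ge k$ in $[-R-k,R+k]$. So there are at most $2(R+k)/k$ such $t$-components. Summing (4.3) over $-3N<t\le-2N$ and using the monotonicity of $F$, we find
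$$
F(-2N)\le\frac{2C_0(R+k)}k+\frac{C_0(R+1)}{\eta_kN}.
$$
Since $k$ is arbitrary, $F(-2N)=o(N)$.

Now let $(t,x)\in[-N,N]^2$ be marked, with $t$ an integer, and let $D$ be its $t$-component. By (c) and Step 1, every $(t,x')\in D$ with $\max_\Sigma|w(t,x')|>\varepsilon$ satisfies $|x'-x|\le\ell$. In particular, $D$ contains at most $2\ell+1$ of the given marked points with time $t$. By (b) and (4.1), $\{t-1\}\times[x_0-1,x_0+1]$ does not meet $O$. Hence $D$ is $(2\ell+1)$-exposed.

By (a), for large $N$ we have $z_D(t,x,\sigma)\ge\varepsilon/2$ for some $\sigma$. At that point $V\le\|w\|_\infty/\theta$ and $g\le C$. So $\|z_D(t)\|_t$ has a positive lower bound independent of $N$. Summing (4.3) with $k=2\ell+1$ over $-2N<t\le N$ shows that the number of marked points is at most a constant times $F(-2N)$. ∎

### 4.3 Invariant measures and the convergence theorem

Fix $K>0$, and let $\Xi=(\{1\}\times[-K,K])\cup\{(0,1)\}$. This is the set of steps an observer may take in the $(t,x)$-plane. Let $\mathcal Z$ be the space of triples $(U,V,(\xi_k)_{k\ge1})$ with $U,V\in C(\mathbb R^2\times\Sigma)$, $0\le U\le\beta$ and $\xi_k\in\Xi$. With the locally uniform and product topologies, $\mathcal Z$ is a Polish space. Define the continuous map
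$$
\mathcal T\big(U,V,(\xi_k)\big)=\big(U(\cdot+\xi_1),V(\cdot+\xi_1),(\xi_{k+1})\big).
$$

**Proposition 4.1.** *Let $\mathbb P$ be a $\mathcal T$-invariant probability measure under which $(U,V)$ is almost surely admissible. Then almost surely $U$ is a stable equilibrium or a bistable wave. If all the $\xi_k$ almost surely equal a fixed $\xi$, then also $\xi\cdot\nabla U\equiv0$ almost surely.*

*Proof.* Fix one of the four choices of $w$, rational parameters $\theta_1,\theta,\varepsilon,\ell$ as in section 4.2, and a point $q\in\mathbb Z\times\mathbb Q$. Let $\mathcal B$ be the event that the pair is admissible, $V>0$, (4.1) holds, and $q$ is marked. This is a Borel set; in (c) it is enough to test rational $x'$.

The $k$-th iterate of a triple lies in $\mathcal B$ only if its pair satisfies (4.1) and $q+\xi_1+\dots+\xi_k$ is marked. For $k\le N$, these points have integer times and mutual distances at least $1$, and they lie in a square of size $O(N)$. By Lemma 4.2, $N^{-1}\sum_{k\le N}1_{\mathcal B}\circ\mathcal T^k\to0$. Invariance and bounded convergence give $\mathbb P(\mathcal B)=0$.

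We may therefore consider an admissible pair with $V>0$ that lies in none of these countably many events.

*Claim.* Let $w$ be $U_x$ or $U_t$. Suppose that, for all $t$ and $\theta_1>0$, the function $\underline V(t,\cdot)$ is integrable on each interval where $w(t,\cdot)\ge\theta_1V(t,\cdot)$, and that the same holds for $-w$. Then $w/V$ is constant.

Suppose not. Replacing $w$ by $-w$ if necessary, we have $\kappa:=\sup w/V>0$. Choose a rational $\theta_1>0$ with $\inf w/V<\theta_1<\kappa$, and let $\theta\in(\theta_1,\kappa)$ be rational.

The function $P=\kappa V-w$ is a nonnegative solution. If $(t,x)\in H$, then $P(t,x,\sigma)\le(\kappa-\theta)\theta^{-1}w(t,x,\sigma)$ for some $\sigma$. By the Harnack inequality and then (3.6),
$$
P(t-1,x',\sigma')\le C\,\frac{\kappa-\theta}\theta\,w(t,x,\sigma)\le C'\,\frac{\kappa-\theta}\theta\,V(t-1,x',\sigma')
$$
for $|x'-x|\le2$ and all $\sigma'$. The constant $C'$ does not depend on $\theta$. Thus (4.1) holds once $\theta$ is close enough to $\kappa$.

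Both $H$ and $G$ are nonempty. By Proposition 7.1, if one of them has an empty slice at some time, then all its later slices are empty. So we can choose $(t,x)\in H\cap(\mathbb Z\times\mathbb Q)$ such that $G$ has a nonempty slice at time $t-1$. Conditions (a) and (b) hold at $(t,x)$ for small $\varepsilon$ and large $\ell$.

To check (c), let $I$ be the maximal interval containing $x$ such that $\{t\}\times I$ does not meet $G$. On $I$ we have $w(t-1,\cdot)\ge\theta_1V(t-1,\cdot)$, so $\underline V(t-1,\cdot)$ is integrable on $I$. By (3.6),
$$
\max_\Sigma|w(t,x')|\le C_1\int_{x'}^{x'+1}\underline V(t-1,x'')\,dx'' .
$$
The right side tends to zero as $|x'|\to\infty$ within $I$. Hence (c) holds for large $\ell$. The pair then lies in one of the events $\mathcal B$, and this contradiction proves the claim.

Since $U$ is bounded, the claim applies to $U_x$. So $U_x=\kappa_1V$ for a constant $\kappa_1$. If $\kappa_1=0$, then $U$ is independent of $x$, and Lemma 4.1 forces $U\in\mathcal S$.

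If $\kappa_1\ne0$, then $\underline V(t,\cdot)$ is integrable on $\mathbb R$, and the claim gives $U_t=\kappa_2V$. Therefore $U$ is a strictly monotone traveling wave. Since $V=U_x/\kappa_1\to0$ as $x\to\pm\infty$, its limits are in $\mathcal S$ by (3.3).

Finally, suppose $\xi_k\equiv\xi$. Almost surely $\xi\cdot\nabla U$ is a constant multiple of $V$. The event that it is everywhere positive is invariant, so $U(\xi,\sigma)-U(0,\sigma)$ has integral zero over this event. As this difference is positive there, the event is null. The same holds for the negative sign. ∎

We can now prove the main result.

**Theorem 4.1.** *Assume (A1)–(A3). Given $\varepsilon,\delta,K>0$ and $c\in\mathbb R$, there is $T>0$ such that every $\delta$-segment $u^\lambda$ has the following properties.*

*(i) For every $K$-Lipschitz function $X:[0,\infty)\to\mathbb R$, every $s\ge0$ and every $\tau\ge T$,*
$$
\frac1\tau\int_s^{s+\tau}\!\!\int_0^1d\big(u^\lambda(t,X(t)+\cdot),\,\mathcal S\cup\mathcal W\big)\,d\lambda\,dt\le\varepsilon .
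$$

*(ii) If $X(t)=x_0+ct$, the same holds with $\mathcal W_c$ in place of $\mathcal W$.*

*(iii) For every $t\ge T$ and every bounded interval $I$ with $|I|\ge T$,*
$$
\frac1{|I|}\int_I\int_0^1d\big(u^\lambda(t,x+\cdot),\,\mathcal S\big)\,d\lambda\,dx\le\varepsilon .
$$

*Proof.* We may assume $K\ge|c|$. Suppose one of the assertions fails for every $T$. Let $\mathcal M$ be the corresponding set $\mathcal S\cup\mathcal W$, $\mathcal S\cup\mathcal W_c$ or $\mathcal S$.

We first pass to discrete averages. Since $d$ is bounded, in (i) and (ii) we may discard the first $\sqrt\tau$ units of time. In all cases we may shorten the interval of integration to an integer length. Write the integral over it as an integral, over an offset in $[0,1]$, of sums with unit spacing, and choose a suitable offset. We obtain $\delta$-segments $u_j^\lambda$, integers $N_j\to\infty$, and points $q_{j,k}=(t_{j,k},x_{j,k})$, $k\ge1$, such that $t_{j,1}\to\infty$, $q_{j,k+1}-q_{j,k}\in\Xi$, and
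$$
\frac1{N_j}\sum_{k=1}^{N_j}\int_0^1d\big(u_j^\lambda(t_{j,k},x_{j,k}+\cdot),\mathcal M\big)\,d\lambda\ge\frac\varepsilon2 . \tag{4.4}
$$
All the steps equal $(1,c)$ in case (ii), and $(0,1)$ in case (iii).

Extend $u_j^\lambda$ and its sensitivity $V_j^\lambda$ to negative times by their initial values. Let $k$ and $\lambda$ be independent and uniformly distributed on $\{1,\dots,N_j\}$ and $[0,1]$. Let $\mathbb P_j$ be the law on $\mathcal Z$ of
$$
\big(u_j^\lambda(q_{j,k}+\cdot),\ V_j^\lambda(q_{j,k}+\cdot),\ (q_{j,k+l}-q_{j,k+l-1})_{l\ge1}\big).
$$
The points $q_{j,k}$ do not depend on $\lambda$. Hence (3.2) gives $\mathbb E_jV(t,x,\sigma)\le|\beta|/\delta$ at every point. By the Harnack inequality and parabolic estimates, the Hölder norm of $V$ on any compact set has bounded expectation for large $j$. So the sequence $\mathbb P_j$ is tight. Let $\mathbb P$ be a subsequential limit.

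The total variation distance between $\mathbb P_j$ and its image under $\mathcal T$ is at most $2/N_j$, so $\mathbb P$ is invariant. The differential equations and the properties (3.1), (3.3), (3.4), (3.6) are local closed conditions, so they hold $\mathbb P$-almost surely. The bound on $\mathbb EV$ also passes to the limit. Therefore
$$
\sum_{(k,l)\in\mathbb Z^2}\frac{\underline V(k,l)}{(1+|k|+|l|)^3}<\infty\qquad\text{almost surely}, \tag{4.5}
$$
and $V$ grows at most polynomially by the Harnack inequality.

Thus $(U,V)$ is almost surely admissible. By Proposition 4.1, $U(0,\cdot)\in\mathcal M$ almost surely. But $d(U(0,\cdot),\mathcal M)$ is a bounded continuous function on $\mathcal Z$, and by (4.4) its expectation is at least $\varepsilon/2$. This contradiction completes the proof. ∎

Hirsch's theorem is usually stated in terms of countable or meager exceptional sets. These forms follow from Theorem 4.1 along subsequences.

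**Corollary 4.1.** *Fix a sequence of averages of type (i), (ii) or (iii), with $K$ and $c$ fixed and with $\tau\to\infty$ or $t,|I|\to\infty$, respectively. Let $\Delta_j(u)$ be the $j$-th average for a single solution $u$, with no integration in $\lambda$.*

1. *For each $\delta$-segment there is a subsequence along which $\Delta_j(u^\lambda)\to0$ for all but countably many $\lambda$.*
2. *The initial data for which $\liminf_j\Delta_j(u)=0$ form a residual subset of $\mathcal C_\beta$ in the uniform topology.*

*Proof.* Let $m_j(\lambda)$ be the corresponding average of $d(u^\lambda(t,x+\cdot),0)$. By comparison, $m_j$ is nondecreasing and
$$
|\Delta_j(u^\lambda)-\Delta_j(u^{\lambda'})|\le|m_j(\lambda)-m_j(\lambda')| .
$$
Hence, for $0<\eta\le1-\lambda$,
$$
\Delta_j(u^\lambda)\le\frac1\eta\int_0^1\Delta_j(u^{\lambda'})\,d\lambda'+m_j(\lambda+\eta)-m_j(\lambda).
$$
By Helly's theorem a subsequence of $m_j$ converges pointwise to a monotone function. By Theorem 4.1, assertion 1 holds at each continuity point $\lambda<1$ of this function.

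For assertion 2, each set $\bigcup_{j\ge k}\{\Delta_j<1/k\}$ is open. It is dense because, by Theorem 4.1, it meets every segment. ∎

**Remark 4.1.** Exceptional values of $\lambda$ are unavoidable, since a segment may contain an unstable steady state or a chaotic $x$-independent orbit. Exceptional times in (i) allow for late collisions of fronts, which already occur for (1.2); see [6, 19]. The set $\mathcal W$ cannot be omitted from (i), by the convergence theorem of [9].

## 5 Bistable waves near interfaces

The path in Theorem 4.1 is chosen independently of $\lambda$. We now prove a statement that applies simultaneously to all interfaces of a solution, wherever they lie. For a solution $u$ and $\varepsilon>0$, define
$$
J_\varepsilon=\{(t,x):d(u(t,x+\cdot),\mathcal S)\ge\varepsilon\},\qquad
W_\varepsilon=\{(t,x):d(u(t,x+\cdot),\mathcal W^*)<\varepsilon\}.
$$
The closed set $J_\varepsilon$ consists of the *interface points*. Write $Q_R(t,x)=[t-R,t]\times[x-R,x+R]$.

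**Lemma 5.1.** *For every small $\varepsilon>0$ there is $R>0$, independent of $u$, with the following property. If $(t,x)\in J_\varepsilon$, $t\ge R$ and $Q_R(t,x)\cap W_\varepsilon=\emptyset$, then some $(s,x')\in J_\varepsilon\cap Q_R(t,x)$ satisfies*
$$
\underline V(s,x')\le\tfrac12\underline V(t,x).
$$

*Proof.* Let $V_s(t)=\Phi(t,s)1$. This is the sensitivity of the solution restarted at time $s$, so section 3 applies to it. Let $J(s)$ be the slice of $J_\varepsilon$ at time $s$.

We first bound the contribution to $V_s$ of the complement of $J(s)$. Choose $\tau_1\ge1$ such that $\Phi_p(\tau_1,0)1<1/(2\Lambda)$ for all $p\in\mathcal S$. Then choose $R_1$ with $2e^{M\tau_1-R_1}\le1/(2\Lambda)$. For small $\varepsilon$ we have
$$
\Phi(s+\tau_1,s)1_{\mathbb R\setminus J(s)}\le\frac1{2\Lambda}.
$$
Indeed, at a point $x$ with $[x-R_1,x+R_1]\subset J(s)$ this follows from (2.1). At any other point, $d(u(s,x+\cdot),\mathcal S)<e^{R_1}\varepsilon$, and it follows by continuous dependence. Applying (3.5) with $V_s$ in place of $V$, we get
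$$
\Phi(t,s)1_{\mathbb R\setminus J(s)}\le\tfrac12V_s(t)+C_*\qquad\text{for }t\ge s+\tau_1, \tag{5.1}
$$
where $C_*$ is independent of $u,s,t$.

Next we claim that there is $\tau\ge\tau_1$, independent of $u$, such that
$$
t\ge\tau,\quad(t,x)\in J_\varepsilon,\quad Q_\tau(t,x)\cap W_\varepsilon=\emptyset\quad\Longrightarrow\quad\underline V_{t-\tau}(t,x)\ge2(C_*+3). \tag{5.2}
$$
Otherwise take counterexamples with $\tau\to\infty$, and translate $(t,x)$ to the origin. By the Harnack inequality, a subsequence converges to a pair satisfying the hypotheses of Lemma 4.1 with $t_0=-1$. The limit also satisfies $d(U(t,x+\cdot),\mathcal W^*)\ge\varepsilon$ for all $t\le0$ and all $x$. This contradicts that lemma.

Choose $R\ge\tau$ with $2e^{M\tau-R}\le1$. For $(t,x)$ as in the statement, let $s=t-\tau$ and $I=J(s)\cap[x-R,x+R]$. By (5.1), (2.1) and (5.2),
$$
[\Phi(t,s)1_I](x,\sigma)\ge\tfrac12V_s(t,x,\sigma)-C_*-1\ge2\qquad\text{for all }\sigma .
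$$
Hence $I$ is nonempty and $\underline V(t,x)\ge2\min_I\underline V(s,\cdot)$. ∎

**Theorem 5.1.** *Assume (A1)–(A3). For every $\varepsilon>0$ there is $C_\varepsilon$ such that the following holds for every $\delta$-segment and almost every $\lambda$. Suppose that $t+|x|$ is large enough, depending on $u^\lambda$ and $\varepsilon$, and that $t\ge C_\varepsilon\log(t+|x|)$. Then either*
$$
d\big(u^\lambda(t,x+\cdot),\mathcal S\big)<\varepsilon,
$$
*or there is a point $(s,x')$ with*
$$
s\le t,\qquad|t-s|+|x-x'|\le C_\varepsilon\log(t+|x|),\qquad d\big(u^\lambda(s,x'+\cdot),\mathcal W^*\big)<\varepsilon .
$$

*Proof.* It suffices to consider small $\varepsilon$. As in (4.5), estimate (3.2) and the Harnack inequality show that, for almost every $\lambda$,
$$
V^\lambda(t,x,\sigma)\le C(\lambda)(1+t+|x|)^3\qquad\text{for }t\ge2 .
$$
By Lemma 3.2, $\underline V^\lambda\ge\gamma>0$ on $J_\varepsilon$.

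Let $k=\lceil4\log_2(t+|x|)\rceil$, and let $R$ be given by Lemma 5.1. Suppose that $t\ge kR$, that $(t,x)\in J_\varepsilon$, and that $Q_{kR}(t,x)$ does not meet $W_\varepsilon$. Applying Lemma 5.1 $k$ times gives
$$
\underline V^\lambda(t,x)\ge2^k\gamma\ge\gamma(t+|x|)^4 .
$$
This is impossible when $t+|x|$ is large. ∎

**Corollary 5.1.** *For every $\delta$-segment and almost every $\lambda$, at least one of the following holds.*

1. *There is $p\in\mathcal S$ such that $u^\lambda(t,x)\to p$ as $t\to\infty$, uniformly for $|x|\le t^k$, for every $k\in\mathbb N$.*
2. *There are $k\in\mathbb N$, $t_j\to\infty$ and $|x_j|\le t_j^k$ such that $d(u^\lambda(t_j,x_j+\cdot),\mathcal W^*)\to0$.*

*Proof.* Suppose some $J_\varepsilon$ meets some region $\{|x|\le t^k\}$ at arbitrarily large times. The same is then true for every smaller $\varepsilon$, and Theorem 5.1 gives the second alternative. Otherwise $u^\lambda$ approaches the finite set $\mathcal S$ uniformly in each such region. By connectedness it approaches a single element of $\mathcal S$. ∎

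**Remark 5.1.** For data with stable limits at $\pm\infty$, one may ask whether a generic solution converges uniformly on $\mathbb R$ to a finite superposition of bistable waves. We do not prove this. Our arguments also use invariance under all translations in $t$ and $x$, so they do not cover the time-periodic systems and periodic habitats of [8].

## 6 Applications

We apply the results to disordered initial data, to the bistable system of [8], and to a system with many stable states.

### 6.1 Stationary random initial data

For stationary data, no average in time or space is needed.

**Theorem 6.1.** *Assume (A1)–(A3), and let $\delta>0$. Let $\phi$ be a random element of $\mathcal C_\beta$ with $\phi\le\beta-\delta$, whose law is invariant under translations in $x$. Let $u^\lambda(0)=\phi+\lambda\delta$. Then*
$$
\lim_{t\to\infty}\int_0^1\mathbb E\,d\big(u^\lambda(t,\cdot),\mathcal S\big)\,d\lambda=0,
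$$
*uniformly with respect to the law of $\phi$.*

*Proof.* By stationarity, $\mathbb E\,d(u^\lambda(t,x+\cdot),\mathcal S)$ does not depend on $x$. Take expectations in Theorem 4.1(iii). ∎

No mixing is assumed. The theorem therefore includes almost periodic data, for which the expectation is the mean value in $x$. For periodic data, it gives generic convergence to $x$-independent equilibria with a rate that does not depend on the period.

### 6.2 A bistable system in a cylinder

Let $\Omega$ be convex, and let $f=f(u)$ satisfy $\partial f_i/\partial u_j>0$ for $i\neq j$. Suppose that the only zeros of $f$ in $[0,\beta]$ are $0$, $\alpha$ and $\beta$, where $0$ and $\beta$ are linearly stable and $\alpha$ is linearly unstable. This falls within the setting of [8, section 6.2], where a wave joining $0$ and $\beta$ is constructed.

Kishimoto and Weinberger [13] proved that every nonconstant Neumann equilibrium of such a system on a convex domain is linearly unstable. Hence (A1)–(A3) hold and $\mathcal S=\{0,\beta\}$. By Theorem 4.1, for any shear flow $E(y)$, the two constants and the monotone waves between them are the only states that a generic solution displays for a positive fraction of time.

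Convexity is used here only to identify $\mathcal S$ and to verify (A3). For other cross-sections there may be no wave joining $0$ and $\beta$ [2]. Theorems 4.1 and 5.1 still apply whenever (A3) holds, with the nonconstant stable equilibria included in $\mathcal S$.

### 6.3 A network with positive feedback

Consider the following system on the line:
$$
\partial_tu_i=a_i\partial_x^2u_i+b_i\partial_xu_i-u_i+\sum_{j=1}^nk_{ij}h(u_j)+I_i,\qquad1\le i\le n. \tag{6.1}
$$
Here $a_i>0$ and $I_i>0$, the matrix $(k_{ij})$ is nonnegative and irreducible, and $h$ is smooth with $0<h<1$ and $h'>0$. No symmetry of $(k_{ij})$ is assumed. If each uncoupled unit is bistable and the coupling is weak, there are $2^n$ stable equilibria, and for $n\ge2$ they are not totally ordered.

**Theorem 6.2.** *For almost every $I\in(0,\infty)^n$, the conclusions of Theorems 4.1, 5.1 and 6.1 hold for (6.1), for all $a_i>0$ and $b_i\in\mathbb R$.*

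*Proof.* Condition (A1) holds for any $\beta$ with $\beta_i\ge I_i+\sum_jk_{ij}$, and (A2) is clear. By Sard's theorem, for almost every $I$ the Jacobian of the reaction term is invertible at each of its zeros. This gives (A3). ∎

## 7 Appendix

We record three standard facts about $L=\partial_t-\mathcal A-f_u(y,u)$. The constants do not depend on the solution $u$. For more general Harnack inequalities for cooperative systems, see [10].

**Proposition 7.1** (Maximum principle). *Let $O$ be relatively open in $(s,t]\times\mathbb R$. Let $v$ be continuous on $\bar O\times\Sigma$, with $Lv\le0$ in $O\times\Sigma$ and $v^+$ of at most polynomial growth in $x$. If $v\le0$ on $(\bar O\setminus O)\times\Sigma$, then $v\le0$ on $O\times\Sigma$.*

*Proof.* For $\eta>0$, the function $v-\eta e^{(M+1)t}\cosh x$ is a strict subsolution. It is negative on $(\bar O\setminus O)\times\Sigma$ and for large $|x|$. Suppose it has a first zero. Up to that time all components are nonpositive, so by cooperativity the vanishing component is a strict subsolution of a scalar equation. This contradicts the scalar maximum principle, or Hopf's lemma if $y\in\partial\Omega$. ∎

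**Proposition 7.2** (Positivity). *For $\ell,\tau\ge1$ there is $c_0>0$ such that, for bounded $\psi\ge0$ and $1/2\le t-s\le\tau$,*
$$
[\Phi(t,s)\psi](x,\sigma)\ge c_0\int_{x-\ell}^{x+\ell}\int_\Sigma\psi\,d\sigma'\,dx' .
$$

*Proof.* By (A2), $f_u$ is bounded below, entry by entry, by a constant cooperative irreducible matrix. So $\Phi$ dominates the solution operator of the system with that matrix. The kernel of this operator is invariant under translations in $t$ and $x$. For positive times it is continuous, and it is strictly positive by the strong maximum principle and irreducibility. ∎

**Proposition 7.3** (Harnack inequality). *For $\ell,\tau\ge1$ there is $C$ such that every nonnegative solution of $LP=0$ on $(t-\tau-1,t]\times\mathbb R\times\Sigma$ satisfies*
$$
P\le C\,\underline P(t,x)\qquad\text{on }[t-\tau,t-\tfrac12]\times[x-\ell,x+\ell]\times\Sigma .
$$

*Proof.* The local parabolic $L^p$ estimates, valid up to the Neumann boundary [14], together with interpolation, bound the supremum of $P$ on this set by
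$$
C\int_{t-\tau-1/2}^{t-1/2}\int_{x-\ell-1}^{x+\ell+1}\int_\Sigma P\,d\sigma\,dx'\,ds .
$$
By Propositions 7.1 and 7.2, for each $s$ the inner double integral is at most $C\,\underline P(t,x)$. ∎

## References

1. H. Berestycki, L. Caffarelli and L. Nirenberg, Further qualitative properties for elliptic equations in unbounded domains, *Ann. Scuola Norm. Sup. Pisa* 25 (1997), 69–94.
2. H. Berestycki and F. Hamel, Non-existence of travelling front solutions of some bistable reaction-diffusion equations, *Adv. Differential Equations* 5 (2000), 723–746.
3. H. Berestycki and L. Nirenberg, Travelling fronts in cylinders, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 9 (1992), 497–572.
4. X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, *Adv. Differential Equations* 2 (1997), 125–160.
5. A. Ducrot, T. Giletti and H. Matano, Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations, *Trans. Amer. Math. Soc.* 366 (2014), 5541–5566.
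6. J.-P. Eckmann and J. Rougemont, Coarsening by Ginzburg–Landau dynamics, *Comm. Math. Phys.* 199 (1998), 441–470.
7. G. A. Enciso, M. W. Hirsch and H. L. Smith, Prevalent behavior of strongly order preserving semiflows, *J. Dynam. Differential Equations* 20 (2008), 115–132.
8. J. Fang and X.-Q. Zhao, Bistable traveling waves for monotone semiflows with applications, *J. Eur. Math. Soc.* 17 (2015), 2243–2288; arXiv:1102.4556.
9. P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Rational Mech. Anal.* 65 (1977), 335–361.
10. J. Földes and P. Poláčik, On cooperative parabolic systems: Harnack inequalities and asymptotic symmetry, *Discrete Contin. Dyn. Syst.* 25 (2009), 133–157.
11. Th. Gallay and S. Slijepčević, Distribution of energy and convergence to equilibria in extended dissipative systems, arXiv:1212.1573; see also their paper in *J. Dynam. Differential Equations* 13 (2001), 757–789.
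12. M. W. Hirsch, Stability and convergence in strongly monotone dynamical systems, *J. Reine Angew. Math.* 383 (1988), 1–53.
13. K. Kishimoto and H. F. Weinberger, The spatial homogeneity of stable equilibria of some reaction-diffusion systems on convex domains, *J. Differential Equations* 58 (1985), 15–21.
14. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
15. H. Matano, Convergence of solutions of one-dimensional semilinear parabolic equations, *J. Math. Kyoto Univ.* 18 (1978), 221–227.
16. T. Ogiwara and H. Matano, Stability analysis in order-preserving systems in the presence of symmetry, *Proc. Roy. Soc. Edinburgh Sect. A* 129 (1999), 395–438.
17. A. Pauthier and P. Poláčik, Large-time behavior of solutions of parabolic equations on the real line with convergent initial data, I–III, arXiv:1711.01499, 2001.10219, 2112.11160.
18. P. Poláčik, Convergence in smooth strongly monotone flows defined by semilinear parabolic equations, *J. Differential Equations* 79 (1989), 89–110.
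19. P. Poláčik, Examples of bounded solutions with nonstationary limit profiles for semilinear heat equations on $\mathbb R$, *J. Evol. Equ.* 15 (2015), 281–307.
20. P. Poláčik, Propagating terraces and the dynamics of front-like solutions of reaction-diffusion equations on $\mathbb R$, *Mem. Amer. Math. Soc.* 264 (2020).
21. E. Risler, Global behaviour of bistable solutions for gradient systems in one unbounded spatial dimension, arXiv:1604.02002.
22. J.-M. Roquejoffre, Eventual monotonicity and convergence to travelling fronts for the solutions of parabolic equations in cylinders, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 14 (1997), 499–552.
23. S. Slijepčević, Ergodic attractors and almost-everywhere asymptotics of scalar semilinear parabolic differential equations, arXiv:1608.05540.
24. S. Smale, On the differential equations of species in competition, *J. Math. Biol.* 3 (1976), 5–7.
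25. H. L. Smith, *Monotone Dynamical Systems*, Amer. Math. Soc., 1995.
26. A. I. Volpert, V. A. Volpert and V. A. Volpert, *Traveling Wave Solutions of Parabolic Systems*, Amer. Math. Soc., 1994.
27. M. P. W. Zerner and F. Merkl, A zero-one law for planar random walks in random environment, *Ann. Probab.* 29 (2001), 1716–1732.
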